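\documentclass{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The separable complementation property\\ does not pass to complemented subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in ZFC, a Banach space of density $\aleph_1$ in which
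every separable subspace is contained in a separable $1$-complemented
subspace, together with a norm-one projection whose range fails the
separable complementation property. Thus this property is not
inherited by complemented subspaces, and a question of Kubi\'s has a
negative answer. The construction is based on the variation seminorms
that occur in Kadec renormings of spaces of continuous functions on
linearly ordered compacta.
\end{abstract}

\section{Introduction}

A Banach space $X$ has the {\em separable complementation property}
(SCP) if every separable subspace of $X$ is contained in the range of
a bounded projection with separable range. If the projection can
always be chosen of norm one, $X$ has the {\em $1$-SCP}. Weakly
compactly generated spaces have the $1$-SCP by the theorem of Amir and
Lindenstrauss \cite{AL}, and the SCP holds more generally in Plichko
spaces and in spaces with a projectional skeleton \cite{Ku2}. See
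\cite{PY} for a survey and \cite{FKK,KK} for variants of the property.
This paper deals with the problem of whether a complemented subspace
of a space with the SCP must have the SCP.

For arbitrary closed subspaces the answer is negative, as shown by
Figiel, Johnson and Pe{\l}czy\'nski \cite{FJP}. For complemented
subspaces there are positive results under additional assumptions.
Complemented subspaces of weakly sequentially complete Banach lattices
have the SCP \cite{FJP}. Kubi\'s proved that if a space of density
$\aleph_1$ has a projectional resolution of the identity, then so do
its nonseparable $1$-complemented subspaces \cite[Theorem~6.3]{Ku1}.
He also showed that, in density $\aleph_1$, being the union of a
continuous chain of separable complemented subspaces is inherited by
complemented subspaces \cite[Corollary~6.4]{Ku1}. Both of his proofs
depend on the continuity of the chain. In \cite[Section~7]{Ku1} he
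asked whether a $1$-complemented subspace of a space of density
$\aleph_1$ with the $1$-SCP must have at least the SCP. To our
knowledge, no complemented counterexample was known, whatever the
density and the norms of the projections.

We show that the answer is negative even in Kubi\'s's isometric
setting. Theorem~\ref{main} provides a space $X$ of density $\aleph_1$
which is covered by the ranges of an increasing chain of commuting
norm-one projections with separable ranges, and a $1$-complemented
subspace $Y$ of $X$ which fails the SCP. Every separable subspace of
$Y$ is fixed pointwise by a contraction with separable range, but one
of them is fixed by no bounded projection with separable range. It
follows also that the SCP can be lost by removing a weakly compactly
generated direct summand (Corollary~\ref{wcg}).

Our tool is the sequence of seminorms $v_k$ measuring the variation of
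a function along $k$ consecutive steps in a linear order. Burke,
Kubi\'s and Todor\v{c}evi\'c \cite[Section~3]{BKT} used them to obtain
Kadec norms on $C(K)$ for products $K$ of linearly ordered compacta,
extending a theorem of Haydon, Jayne, Namioka and Rogers \cite{HJNR}.
Their idea is that control of the $v_k$ leaves a function no room to
oscillate between finitely many suitably chosen points. We use a
quantitative form of this idea (Proposition~\ref{steps}) to place
sequences with very different rates of growth of $v_k$ close together
in norm. Operators cannot increase these rates. As a result, every
operator on $Y$ acts in a triangular way on certain vectors of
$Y^{**}/Y$. A contraction may shift these vectors, whereas a
projection must have nonzero diagonal entries, and these entries force
its range to grow through all the countable ordinals.

Several other ingredients have precedents. The building blocks are
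relatives of the James space \cite{Ja} and of the spaces studied by
Pisier and Xu \cite{PX}. Sums of different James spaces were used to
restrict operators by Loy and Willis \cite{LW}. The passage from $Y$
to $X$ imitates Pe{\l}czy\'nski's embedding of a space with the
bounded approximation property into a space with a basis \cite{Pe}.
The proofs below rely only on textbook results.

All spaces are real, and operators are bounded and linear. A natural
number $N$ is identified with $\{0,\dots,N-1\}$, and $\one_S$ is the
indicator function of $S$. We regard a Banach space $E$ as a subspace
of $E^{**}$, and for a closed subspace $Z\subseteq E$ we identify
$Z^{**}$ with $Z^{\perp\perp}$. By the {\em limit} of a weakly Cauchy
sequence in $E$ we mean its weak$^*$ limit in $E^{**}$. The class of
$\xi\in E^{**}$ in $E^{**}/E$ is written $\bar\xi$. For an operator
$T$ on $E$, $\bar T$ is the operator induced by $T^{**}$ on
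$E^{**}/E$.

\section{Preliminaries}

Our spaces will be specified by their dual balls. Let $S$ be a set and
let $B\subseteq\R^S$ be absolutely convex and pointwise compact.
Denote by $E(B)$ the Banach space obtained from the finitely supported
functions on $S$ and the seminorm
$$\norm y=\sup_{f\in B}\sum_{s\in S}f(s)y(s)$$
by factoring out the kernel and completing. We identify a functional
on $E(B)$ with the function on $S$ given by its values at the unit
vectors. By the bipolar theorem, the unit ball of $E(B)^*$ is then
$B$.

\begin{proposition}\label{sum}
Let $E$ be the $\ell_1$-sum of Banach spaces $E_s$, $s\in S$. A weakly
Cauchy sequence $(y_n)$ in $E$ which converges weakly in each
coordinate is weakly convergent.
\end{proposition}

\begin{proof}
The coordinatewise weak limit $y$ belongs to $E$, by the weak lower
semicontinuity of the norms. Let $f=(f_s)\in E^*$. The vectors
$(f_s(y_n(s)))_{s\in S}$ form a weakly Cauchy sequence in $\ell_1(S)$.
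By Schur's theorem they converge in norm, necessarily to
$(f_s(y(s)))_{s\in S}$. Hence $f(y_n)\to f(y)$.
\end{proof}

For $a\colon\omega\to\R$ and $k\ge1$ put, as in \cite{BKT},
$$v_k(a)=\sup\Bigl\{\sum_{l<k}|a(n_{l+1})-a(n_l)|\colon
n_0\le n_1\le\dots\le n_k\Bigr\}.$$
An increasing sequence of integers enters an interval at most once and
leaves it at most once. Therefore, for an interval $I\subseteq\omega$
and for $1\le N\le\omega$,
\begin{equation}\label{cut}
v_k(a\one_I)\le v_k(a)+2\norm a_\infty,\qquad
v_k(a\one_{[0,N)})\le v_{\min\{k,N\}}(a)+\norm a_\infty .
\end{equation}

\begin{proposition}\label{steps}
Assume that $v_k(a)\le\sqrt k$ for all $k$. Then $a$ is convergent.
Moreover, for every integer $m\ge1$ there is a sequence $a'$ such that
$$\norm{a-a'}_\infty\le1/m,\qquad\norm{a'}_\infty\le\norm a_\infty,
\qquad v_k(a')\le\min\{\sqrt k,m\}\quad(k\ge1).$$
\end{proposition}

\begin{proof}
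Let $n_0=0$ and, as long as possible, let $n_{l+1}$ be the least
$n>n_l$ with $|a(n)-a(n_l)|>1/m$. If $n_k$ is defined and $k\ge1$,
then $k/m<v_k(a)\le\sqrt k$, so $k<m^2$. Put $a'(n)=a(n_l)$, where
$n_l$ is the last chosen point not exceeding $n$. The first two
inequalities are clear. Since $a'$ is the composition of $a$ with a
nondecreasing map, $v_k(a')\le v_k(a)$. The total variation of $a'$ is
at most $v_{m^2}(a)\le m$. Finally, $a$ converges because it is a
uniform limit of eventually constant sequences.
\end{proof}

\begin{proposition}\label{disjoint}
Let $0<\theta<1$ and let $\phi$ be a positive function on $[1,\infty)$
such that $\phi(x)/x^\theta$ is nondecreasing. Assume that
$a_1,\dots,a_L$ are supported on pairwise disjoint intervals and that
$v_k(a_l)\le\phi(k)$ for all $k,l$. Then
$$v_k(a_1+\dots+a_L)\le2L^{1-\theta}\phi(k)\qquad(k\ge1).$$
\end{proposition}

\begin{proof}
Fix $n_0\le\dots\le n_k$. The steps $(n_i,n_{i+1})$ with an endpoint
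in the $l$-th interval are consecutive. Let $k_l\le k$ be their
number, so that $\sum_lk_l\le2k$. By H\"older's inequality, the
variation of the sum along $n_0,\dots,n_k$ is at most
$$\sum_{k_l\ne0}\phi(k_l)\le\phi(k)\sum_l(k_l/k)^\theta
\le2^\theta L^{1-\theta}\phi(k).\qedhere$$
\end{proof}

\section{Sequences of controlled variation}

This section introduces a family of growth rates for the seminorms
$v_k$, and the subspaces of the bidual which they determine.

For $A\subseteq\omega$, let $d_A(t)$ be the distance from $t\in\R$ to
the complement of the open set $\bigcup_{j\in A}(j^2,(j+1)^2)$. Define
$$\phi_A(x)=\sqrt x\cdot2^{-d_A(\log_{16}x)}\qquad(x\ge1).$$
The function $d_A$ is nonnegative and $1$-Lipschitz, and it vanishes
at the squares of integers. From this and the definition we obtain the
following properties.
\begin{enumerate}
\item[(G1)] $x^{1/4}\le\phi_A(x)\le\sqrt x$, and both
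$\phi_A(x)/x^{1/4}$ and $x/\phi_A(x)$ are nondecreasing.
\item[(G2)] If $A\subseteq B$, then $\phi_B\le\phi_A$. If
$k=16^{j^2}$, then $\phi_A(k)=\sqrt k$ for every $A$.
\item[(G3)] If $k=16^{j^2+j}$, then $\phi_A(k)=2^{-j}\sqrt k$ when
$j\in A$, and $\phi_A(k)=\sqrt k$ when $j\notin A$.
\item[(G4)] If $A\cap N=B\cap N$, then $\phi_A=\phi_B$ on
$[1,16^{N^2}]$. In particular, if $A\cap m=\emptyset$, then
$\phi_A(k)\ge\min\{\sqrt k,m\}$ for all $k$.
\end{enumerate}

A sequence $(y_n)$ in a Banach space $E$ is {\em $A$-controlled with
constant $C$} if
$$v_k\bigl((f(y_n))_{n}\bigr)\le C\norm f\,\phi_A(k)
\qquad(f\in E^*,\ k\ge1).$$
By Proposition~\ref{steps}, such a sequence is weakly Cauchy. Let
$V_A(E)$ be the set of limits of $A$-controlled sequences. It is a
linear subspace of $E^{**}$ containing $E$. An operator $T$ maps an
$A$-controlled sequence with constant $C$ to one with constant
$C\norm T$.

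\begin{lemma}\label{subspace}
If $Z$ is a closed subspace of $E$, then
$V_A(E)\cap Z^{**}\subseteq V_A(Z)$.
\end{lemma}

\begin{proof}
Let $(y_n)$ be $A$-controlled with limit $\xi\in Z^{**}$. Its image in
$E/Z$ is weakly null. By Mazur's theorem there are finite intervals
$I_0<I_1<\dots$, convex combinations $u_l$ of $\{y_n\colon n\in I_l\}$
and vectors $z_l\in Z$ with $\norm{u_l-z_l}\le2^{-l}$. For
$l_0<\dots<l_k$, the tuple $(u_{l_0},\dots,u_{l_k})$ is a convex
combination of tuples $(y_{n_0},\dots,y_{n_k})$ with $n_0<\dots<n_k$.
So $(u_l)$ is $A$-controlled. Replacing $u_l$ by $z_l$ increases the
constant by at most $4$, and $(z_l)$ has limit $\xi$.
\end{proof}

Let $J_A=E(B_A)$, where $B_A$ is the set of all
$a\colon\omega\to[-1,1]$ such that $v_k(a)\le\phi_A(k)$ for every $k$.
The sequence $(e_n)$ of unit vectors of $J_A$ is $A$-controlled.
Denote its limit by $\xi_A$.

\begin{lemma}\label{james}
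The limit of every weakly Cauchy sequence in $J_A$ belongs to
$J_A+\R\xi_A$.
\end{lemma}

\begin{proof}
By (\ref{cut}), the coordinate projection $\Pi_I$ onto an interval $I$
has norm at most $3$. So $(e_n)$ is a Schauder basis. It is boundedly
complete. Indeed, suppose that a series $\sum t_ne_n$ has partial sums
bounded by $K$, and has infinitely many successive blocks of norm
greater than $\eta>0$. On the interval carrying each of these blocks
there is an element of $B_A$ whose value at the block is at least
$\eta/3$. By Proposition~\ref{disjoint} with $\theta=1/4$, the sum of
$L$ of these functionals has norm at most $2L^{3/4}$. This gives
$L\eta/3\le2KL^{3/4}$ for all $L$, which is impossible.

Let $(y_n)$ be weakly Cauchy with limit $\xi$. The series
$\sum\xi(\one_{\{n\}})e_n$ has bounded partial sums, so it converges
in $J_A$. Subtracting its sum from each $y_n$, and then subtracting a
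multiple of the sequence $(e_n)$, we may assume that $\xi$ vanishes at
every $\one_{\{n\}}$ and at $\one_\omega$. We show that now $\xi=0$.
Each element of $J_A^*$ is a convergent sequence, so it suffices to
prove that $\xi(a)=0$ when $a\in J_A^*$ tends to $0$.

Since $\Pi_{[0,N)}y_n\to0$ for every $N$, we can choose
$0=N_0<N_1<\dots$ and $n_0<n_1<\dots$ so that, with
$I_l=[N_l,N_{l+1})$, we have $\norm{y_{n_l}-\Pi_{I_l}y_{n_l}}\to0$ and
$|a|\le2^{-l}$ on $I_l$ for $l\ge1$. Put $b=\sum_l(-1)^la\one_{I_l}$.
A step within one interval contributes the same amount to the
variations of $a$ and $b$. For a step entering $I_l$, the
contributions differ by at most $2^{1-l}$. Thus
$v_k(b)\le v_k(a)+2$, and $b\in J_A^*$. Now
$b(y_{n_l})-(-1)^l\xi(a)\to0$. As $b(y_n)$ converges, $\xi(a)=0$.
\end{proof}

\section{The space $Y$}

Here we define the space which will fail the SCP, and we describe the
limits of its controlled sequences.

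For each ordinal $\lambda$ with $0<\lambda<\omega_1$, fix a sequence
$(\lambda[n])_{n\in\omega}$ of smaller ordinals. It is constantly
equal to $\beta$ if $\lambda=\beta+1$, and it is strictly increasing
with supremum $\lambda$ if $\lambda$ is a limit ordinal. Put
$\eps_r=2^{-2^r}$ for $r\in\omega$, so that $\eps_{r+1}=\eps_r^2$.

A {\em marker} is a quadruple $p=(\lambda,m,r,\sigma)$, where
$0<\lambda<\omega_1$, $m\ge1$ and $r\ge0$ are integers, and
$\sigma\in\{0,1\}$. Let $\M$ be the set of markers. Choose infinite
sets $D_{\lambda,m}\subseteq\omega\setminus m$ with pairwise finite
intersections. Partition each $D_{\lambda,m}$ into infinite sets
$D_{\lambda,m,r,\sigma}$. For $p=(\lambda,m,r,\sigma)$ let
$$A_p=D_{\lambda,m,r,\sigma}\cup
\bigcup_{j<r}(D_{\lambda,m,j,0}\cup D_{\lambda,m,j,1}),
\qquad\phi_p=\phi_{A_p}.$$
For markers $p,s$, write $p\preceq s$ if either $s=p$, or $s$ has the
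same first two coordinates as $p$ and a larger third coordinate. Then
\begin{equation}\label{order}
A_p\subseteq A_s\ \text{ if }p\preceq s,\qquad
A_p\setminus A_s\text{ is infinite otherwise.}
\end{equation}
Also, $\omega\setminus A_s$ is infinite for every $s$.

Let $\Gamma$ be the disjoint union of $\omega_1$ and $\M$. For
$f\colon\Gamma\times\omega\to\R$, define $\norm f$ to be the least
$C\in[0,\infty]$ such that $\norm f_\infty\le C$ and the following
hold for all values of the parameters:
\begin{enumerate}
\item[(Y1)] $v_k\bigl((f(\beta_n;n))_n\bigr)\le C\sqrt k$ whenever
$\beta_0\le\beta_1\le\dots$ are countable ordinals;
\item[(Y2)] $\sum_{l<n}|f(\lambda[l+1];n)-f(\lambda[l];n)|\le C$;
\item[(Y3)] $v_k(f(p;\cdot))\le C\phi_p(k)$ for $p\in\M$;
\item[(Y4)] $|f(\lambda,m,r,0;n)-f(\lambda[n];n)|\le C/m$;
\item[(Y5)] $|f(\lambda,m,r,1;n)-f(\lambda,m,r,0;n)
-\eps_rf(\lambda;n)|\le C\eps_r^2$.
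\end{enumerate}
The set $B=\{f\colon\norm f\le1\}$ is absolutely convex and pointwise
compact. We define $Y=E(B)$. Its unit vectors are denoted by
$e(\gamma;n)$, and they have norm at most $1$. By (Y1), (Y3) and
Proposition~\ref{steps}, the limits
$$x_\gamma=\lim_ne(\gamma;n)\quad(\gamma\in\Gamma),\qquad
z_\lambda=\lim_ne(\lambda[n];n)\quad(0<\lambda<\omega_1)$$
exist in $Y^{**}$. Conditions (Y1) and (Y2) tie $z_\lambda$ to the
vectors $x_\beta$, $\beta<\lambda$. Conditions (Y4) and (Y5) tie
$x_\lambda$ to $z_\lambda$ through the markers.

Let $Z$ be the closed linear span of
$\{e(\beta;n)\colon\beta<\omega_1,\ n\in\omega\}$. Let $B_0$ be the
set of all $g\colon\omega_1\times\omega\to[-1,1]$ satisfying (Y1) and
(Y2) with $C=1$. The next lemma shows that the markers have
essentially no effect on the norm of $Z$.

\begin{lemma}\label{extension}
Every $g\in B_0$ extends to some $f\in Y^*$ with $\norm f\le2$. Hence
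$Z$ is canonically isomorphic to $E(B_0)$.
\end{lemma}

\begin{proof}
Fix $\lambda,m,r$. By (Y1), Proposition~\ref{steps} applies to
$a(n)=g(\lambda[n];n)$ and to $b(n)=g(\lambda;n)$. Let $a'$ be the
approximation of $a$ corresponding to $m$, and let $b'$ be the
approximation of $b$ corresponding to the integer $1/\eps_r$. Put
$$f(\lambda,m,r,0;\cdot)=a',\qquad
f(\lambda,m,r,1;\cdot)=a'+\eps_rb'.$$
Conditions (Y4) and (Y5) hold with $C=1$, and $\norm f_\infty\le2$.
For either of the two markers $p$ involved, (G4) gives
$v_k(a')\le\phi_p(k)$, while $v_k(\eps_rb')\le1\le\phi_p(k)$. So (Y3)
holds with $C=2$. The last assertion follows because each element of
$B$ restricts to an element of $B_0$.
\end{proof}

\begin{lemma}\label{core}
If $A\subseteq\omega$ is infinite, then $V_A(Z)=Z$.
\end{lemma}

\begin{proof}
We work with the norm of $E(B_0)$. For an interval
$I\subseteq\omega$, let $\Pi_I$ be the coordinate projection onto
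$\omega_1\times I$. By (\ref{cut}), $\norm{\Pi_I}\le3$. A function
supported on $\omega_1\times N$ and bounded by $1/(2N)$ belongs to
$B_0$. Hence the range of $\Pi_{[0,N)}$ is isomorphic to
$\ell_1(\omega_1\times N)$ and has the Schur property.

Let $(y_n)$ be $A$-controlled with constant $C$, and suppose that it
is not norm convergent. There are $\eta>0$ and $n_0<n_1<\dots$ such
that the vectors $d_l=y_{n_{2l+1}}-y_{n_{2l}}$ have norm greater than
$\eta$. They form a weakly null sequence, so
$\norm{\Pi_{[0,N)}d_l}\to0$ for each $N$. After passing to a
subsequence of $(d_l)$, we find intervals $I_0<I_1<\dots$ with
$\norm{d_l-\Pi_{I_l}d_l}\le2^{-l-1}\eta$. Choose $g_l\in B_0$
supported on $\omega_1\times I_l$ such that
$g_l(\Pi_{I_l}d_l)\ge\eta/6$.

The functional $\sum_{l<L}g_l$ has norm at most $2\sqrt L$. For (Y1)
this follows from Proposition~\ref{disjoint} with $\theta=1/2$. The
other conditions involve one value of $n$ at a time. Consequently
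$$\frac{\eta\sqrt L}{12}\le\Bigl\|\sum_{l<L}\Pi_{I_l}d_l\Bigr\|
\le\Bigl\|\sum_{l<L}d_l\Bigr\|+\eta\le C\phi_A(2L)+\eta.$$
By (G3), this fails when $2L=16^{j^2+j}$ and $j\in A$ is large.
\end{proof}

For functionals vanishing on $Z$, conditions (Y1) and (Y2) are void,
and each remaining condition involves only one triple
$(\lambda,m,r)$. Hence $Y/Z$ is the $\ell_1$-sum of spaces
$F_{\lambda,m,r}$, each spanned by the unit vectors belonging to the
two markers $(\lambda,m,r,0)$ and $(\lambda,m,r,1)$. For a fixed
triple, (Y4) and (Y5) follow from a bound on the supremum norm. Thus
$F_{\lambda,m,r}$ is canonically isomorphic to the direct sum of the
two corresponding spaces $J_{A_s}$, with a constant depending on the
triple.

In particular, for each marker $s$ there is an operator
$\pi_s\colon Y\to J_{A_s}$ which sends $e(s;n)$ to $e_n$ and
annihilates all the other unit vectors. The functionals
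$\one_{\{s\}\times[N,\omega)}=\pi_s^*\one_{[N,\omega)}$, $N\in\omega$,
form a weak$^*$ null sequence in $Y^*$.

\begin{theorem}\label{rigid}
Let $A=A_p$ for some $p\in\M$, or let $A=\omega$. Let $\xi$ be the
limit of a sequence $(y_n)$ in $Y$ which is $A$-controlled with
constant $C$.
\begin{enumerate}
\item[{\rm(a)}] If $A=A_p$, then $\xi=y+\sum_{s\succeq p}c_sx_s$,
where $y\in Y$ and $\sum_s|c_s|\le C$.
\item[{\rm(b)}] If $A=\omega$, then $\xi\in Y$.
\end{enumerate}
Moreover, the map $(c_s)\mapsto\sum_sc_s\bar x_s$ is one-to-one on
$\ell_1(\M)$.
\end{theorem}

\begin{proof}
The value of $\sum_tc_tx_t$ at $\one_{\{s\}\times[N,\omega)}$ is $c_s$
for every $N$. If this sum belongs to $Y$, it follows that $c_s=0$.
This proves the last assertion.

By Lemma~\ref{james}, for each $s\in\M$ there is a scalar $c_s$ such
that $\pi_s^{**}\xi\in J_{A_s}+c_s\xi_{A_s}$. Then
$\xi(\one_{\{s\}\times[N,\omega)})\to c_s$. We claim that for every
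nonempty finite $F\subseteq\M$ and all sufficiently large integers
$L$,
\begin{equation}\label{coef}
\sum_{s\in F}|c_s|\le C\max_{s\in F}\frac{\phi_A(L)}{\phi_s(L)}.
\end{equation}

Let $c=\sum_{s\in F}|c_s|$ and
$g_N=\sum_{s\in F}\sgn(c_s)\one_{\{s\}\times[N,\omega)}$. The sequence
$(g_N)$ is weak$^*$ null and $\xi(g_N)\to c$. Given $L$ and $\eta>0$,
we can therefore choose in turn $n_0,N_1,n_1,\dots,N_L,n_L$, with both
$(n_l)$ and $(N_i)$ strictly increasing, so that
$$|g_{N_i}(y_{n_l})-c|<\eta\quad\text{for }i\le l,\qquad
|g_{N_i}(y_{n_l})|<\eta\quad\text{for }i>l.$$
Put $f=\sum_{i=1}^L(-1)^ig_{N_i}$. Then
$v_L\bigl((f(y_n))_n\bigr)\ge L(c-2L\eta)$.

The function $f$ is supported on $F\times\omega$ and bounded by $1$.
It satisfies (Y1) and (Y2) trivially, and it satisfies (Y4) and (Y5)
with a constant $K\ge1$ depending only on $F$. For $s\in F$ we have
$v_k(f(s;\cdot))\le\min\{k,L\}\le\phi_s(k)L/\phi_s(L)$, by (G1). Since
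$L/\phi_s(L)\ge\sqrt L$, we get $\norm f\le\max_{s\in F}L/\phi_s(L)$
as soon as $L\ge K^2$. Hence
$$L(c-2L\eta)\le C\phi_A(L)\max_{s\in F}\frac L{\phi_s(L)},$$
and (\ref{coef}) follows on letting $\eta\to0$.

Taking $L=16^{j^2}$ in (\ref{coef}) and using (G2), we obtain
$\sum_{s\in\M}|c_s|\le C$. If $A\setminus A_s$ is infinite, take
$F=\{s\}$ and $L=16^{j^2+j}$ with $j\in A\setminus A_s$ large. Then
(G3) gives $c_s=0$. By (\ref{order}), in case (a) we have $c_s=0$
unless $s\succeq p$. In case (b) all the $c_s$ vanish.

In both cases $\phi_s\le\phi_A$ whenever $c_s\ne0$. So the sequence
$(\sum_sc_se(s;n))_n$ is $A$-controlled, with limit $\sum_sc_sx_s$.
Therefore $\zeta=\xi-\sum_sc_sx_s$ belongs to $V_A(Y)$, and
$\pi_s^{**}\zeta\in J_{A_s}$ for every $s$. Proposition~\ref{sum},
applied to $Y/Z$, shows that the image of $\zeta$ in $(Y/Z)^{**}$ lies
in $Y/Z$. In other words, $\zeta-y\in Z^{**}$ for some $y\in Y$. By
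Lemmas \ref{subspace} and \ref{core}, $\zeta-y\in Z$. Thus
$\zeta\in Y$.
\end{proof}

\section{Projections on $Y$}

We now show that a projection which fixes $\bar x_0$ has to fix all
the vectors $\bar x_\beta$. The following lemma collects the required
properties of these vectors.

\begin{lemma}\label{facts}
Let $0<\lambda<\omega_1$ and $m\ge1$. Write
$u_r=\bar x_{(\lambda,m,r,0)}$ and $u'_r=\bar x_{(\lambda,m,r,1)}$.
\begin{enumerate}
\item[{\rm(a)}] $\bar z_\lambda\ne0$, and $\bar x_\beta\ne0$ for every
$\beta<\omega_1$.
\item[{\rm(b)}] $\norm{u_r-\bar z_\lambda}\le1/m$ and
$\norm{u'_r-u_r-\eps_r\bar x_\lambda}\le\eps_r^2$.
\item[{\rm(c)}] $\norm{\sum_rc_ru_r}\ge m^{-1}\sum_r|c_r|$ for every
$(c_r)\in\ell_1$.
\item[{\rm(d)}] For every $f\in Y^*$ we have
$\sum_l|x_{\lambda[l+1]}(f)-x_{\lambda[l]}(f)|\le\norm f$ and
$x_{\lambda[l]}(f)\to z_\lambda(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
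(a) The functions $\one_{\omega_1\times[N,\omega)}$ belong to $B_0$,
so they form a weak$^*$ null sequence in $Z^*$. The vectors
$x_\beta,z_\lambda\in Z^{**}$ take the value $1$ at each of them.
Hence these vectors are not in $Z=Z^{**}\cap Y$.

(b) This follows from (Y4) and (Y5).

(c) Let $f_N(\lambda,m,r,\sigma;n)=\sgn(c_r)$ for all $r,\sigma$ and
$n\ge N$, and let $f_N$ vanish elsewhere. Then $\norm{f_N}\le m$, and
$(f_N)$ is weak$^*$ null. The value of
$\sum_rc_rx_{(\lambda,m,r,0)}$ at each $f_N$ is $\sum_r|c_r|$.

(d) The inequality is obtained by letting $n\to\infty$ in the partial
sums of (Y2). Suppose that $|x_{\lambda[l]}(f)-z_\lambda(f)|>\eta>0$
for infinitely many $l$. We construct a nondecreasing sequence
$(\beta_n)$, starting with $\beta_0=\lambda[0]$. If
$\beta_n=\lambda[n]$ has been defined, choose such an $l>n$. Then
choose $n'\ge l$ with $|f(\lambda[l];n')-z_\lambda(f)|>\eta$. Put
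$\beta_i=\lambda[l]$ for $n<i\le n'$ and
$\beta_{n'+1}=\lambda[n'+1]$, and repeat. The sequence
$(f(\beta_n;n))_n$ has a subsequence converging to $z_\lambda(f)$, but
does not itself converge to $z_\lambda(f)$. This contradicts (Y1) and
Proposition~\ref{steps}.
\end{proof}

\begin{lemma}\label{step}
Let $P$ be a projection on $Y$ and let $0<\lambda<\omega_1$. If
$\bar P\bar z_\lambda=\bar z_\lambda$, then
$\bar P\bar x_\lambda=\bar x_\lambda$.
\end{lemma}

\begin{proof}
Fix $m$ with $\norm P/m<\norm{\bar z_\lambda}$. Let $u_r,u'_r$ be as
in Lemma~\ref{facts}, and put $w=\bar x_\lambda$. By part (b) of that
lemma, $\bar Pu_r\ne0$ for every $r$.

Let $G_r$ be the set of all sums $\sum_{j\ge r}(c_ju_j+c'_ju'_j)$ with
absolutely summable coefficients. The coefficients are unique by
Theorem~\ref{rigid}. For each marker $p$, the sequence $(Pe(p;n))_n$
is $A_p$-controlled with constant $\norm P$. So the same theorem gives
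\begin{equation}\label{triangle}
\bar Pu_r=\chi_ru_r+h_r,\qquad\bar Pu'_r=\chi'_ru'_r+h'_r,
\end{equation}
where $h_r,h'_r\in G_{r+1}$, and in each formula the absolute values
of all the coefficients add up to at most $\norm P$. It follows that
$\bar PG_r\subseteq G_r$. Comparing coefficients in $\bar P^2=\bar P$,
we see that $\chi_r,\chi'_r\in\{0,1\}$.

The set $R=\{r\colon\chi_r=1\text{ or }\chi'_r=1\}$ is infinite.
Otherwise there is an $r$ such that $\bar PG_j\subseteq G_{j+1}$ for
all $j\ge r$. Then $\bar Pu_r=\bar P^Nu_r\in G_{r+N}$ for every
$N\ge1$, which gives $\bar Pu_r=0$, a contradiction.

Let $H_r$ be the closed linear span of $\{u_j\colon j>r\}$. For $j>r$
we have $\norm{u'_j-u_j}\le2\eps_j\le2\eps_r^2$. Hence both $h_r$ and
$h'_r$ are within $2\norm P\eps_r^2$ of elements of $H_r$. Subtract
the two formulas in (\ref{triangle}), and replace $u'_r$ by
$u_r+\eps_rw$ on both sides, using Lemma~\ref{facts}(b). We obtain
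$g_r\in H_r$ such that
\begin{equation}\label{key}
\norm{\eps_r(\bar Pw-\chi'_rw)-(\chi'_r-\chi_r)u_r-g_r}\le K\eps_r^2,
\qquad\text{where }K=5\norm P+1.
\end{equation}
By Lemma~\ref{facts}(c),
$$|\chi'_r-\chi_r|\le m\norm{(\chi'_r-\chi_r)u_r+g_r}
\le m\bigl((\norm P+1)\eps_r+K\eps_r^2\bigr).$$
Therefore $\chi_r=\chi'_r=1$ for all large $r\in R$. For these $r$,
(\ref{key}) says that $\dist(\bar Pw-w,H_r)\le K\eps_r$. The closed
subspaces $H_r$ decrease, so $\bar Pw-w$ belongs to all of them. By
Lemma~\ref{facts}(c), $(u_r)$ is equivalent to the unit vector basis
of $\ell_1$. Thus $\bigcap_rH_r=\{0\}$, and $\bar Pw=w$.
\end{proof}

\begin{theorem}\label{spread}
If $P$ is a projection on $Y$ and $\bar P\bar x_0=\bar x_0$, then
$\bar P\bar x_\beta=\bar x_\beta$ for every $\beta<\omega_1$.
\end{theorem}

\begin{proof}
Let $\lambda>0$ and assume the conclusion for all $\beta<\lambda$. Put
$Q=\id-P$. The vectors $y_l=Q^{**}x_{\lambda[l]}$ belong to $Y$. By
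Lemma~\ref{facts}(d),
$$\sum_l|f(y_{l+1})-f(y_l)|\le\norm Q\norm f\qquad(f\in Y^*),$$
and the limit of $(y_l)$ is $Q^{**}z_\lambda$. In particular, $(y_l)$
is $A$-controlled for $A=\omega$. Theorem~\ref{rigid}(b) gives
$Q^{**}z_\lambda\in Y$, that is,
$\bar P\bar z_\lambda=\bar z_\lambda$. Now Lemma~\ref{step} completes
the induction.
\end{proof}

\section{Contractions with separable range}

It remains to find many operators on $Y$ with separable range, and to
turn them into projections on a larger space.

For $\alpha<\omega_1$, let $Y_\alpha$ be the closed linear span of the
vectors $e(\gamma;n)$ such that $\gamma$ is either an ordinal
$\le\alpha$ or a marker with first coordinate $\le\alpha$. Each
$Y_\alpha$ is separable, and every separable subspace of $Y$ is
contained in one of them.

Let $N\le\omega$. Two nonzero countable ordinals $\lambda,\mu$ have
the same {\em $N$-type} if $\lambda[n]=\mu[n]$ for all $n<N$ and
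$$D_{\lambda,m,r,\sigma}\cap N=D_{\mu,m,r,\sigma}\cap N
\qquad\text{for all }m,r,\sigma.$$
If $N$ is finite, only finitely many of these intersections are
nonempty, since they are empty for $m\ge N$ and pairwise disjoint for
each fixed $m$. For $\lambda>\alpha$ let
$$N(\lambda,\alpha)=\{n\in\omega\colon\lambda[n]\le\alpha\}.$$
This is an ordinal $\le\omega$, and it is finite unless
$\lambda=\alpha+1$.

An {\em $\alpha$-collapse} is a linear map $T$ on the finitely
supported functions on $\Gamma\times\omega$ with the following
properties.
\begin{enumerate}
\item[(C1)] $T$ fixes the unit vectors which generate $Y_\alpha$.
\item[(C2)] $Te(\beta;n)=0$ for all ordinals $\beta>\alpha$.
\item[(C3)] For each $\lambda>\alpha$, with $N=N(\lambda,\alpha)$,
there are an integer $d\ge1$ and an ordinal $\mu$ of the same $N$-type
as $\lambda$ such that, for all $m,r,\sigma$,
$$Te(\lambda,m,r,\sigma;n)=
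\begin{cases}e(\mu,m,r+d,0;n)&\text{if }n<N,\\
0&\text{if }n\ge N.\end{cases}$$
\end{enumerate}

\begin{lemma}\label{collapse}
Every $\alpha$-collapse extends to an operator on $Y$ of norm at most
$2$. The composition of an $\alpha$-collapse and a $\beta$-collapse is
a $\min\{\alpha,\beta\}$-collapse.
\end{lemma}

\begin{proof}
Let $T$ be an $\alpha$-collapse, let $f\in B$, and put $g=f\circ T$.
Clearly $\norm g_\infty\le1$. On $\omega_1\times\omega$, the function
$g$ equals $f$ at ordinals $\le\alpha$ and vanishes at larger ones.
This cuts each of the sequences in (Y1) and (Y2) at most once, so
these conditions hold with $C=2$. For $\lambda\le\alpha$, conditions
(Y3)--(Y5) involve only points where $g=f$.

Let $\lambda>\alpha$, and let $N,\mu,d$ be as in (C3). The left side
of (Y5) vanishes for $g$. The left side of (Y4) vanishes for $n\ge N$.
For $n<N$ it equals $|f(\mu,m,r+d,0;n)-f(\mu[n];n)|$, which is at most
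$1/m$. To check (Y3), we may assume $N\ge1$. Let
$p=(\lambda,m,r,\sigma)$ and $s=(\mu,m,r+d,0)$. By (G4), (\ref{order})
and (G2),
$$\phi_s(k)=\phi_{(\lambda,m,r+d,0)}(k)\le\phi_p(k)
\qquad\text{for all integers }1\le k\le N.$$
Now (\ref{cut}) gives
$v_k(g(p;\cdot))\le\phi_s(\min\{k,N\})+1\le2\phi_p(k)$. Thus
$\norm g\le2$, which proves the first assertion.

Let $S$ be an $\alpha$-collapse, $T$ a $\beta$-collapse and
$\delta=\min\{\alpha,\beta\}$. Clearly $ST$ satisfies (C1) and (C2)
for $\delta$. Let $\lambda>\delta$. If $\lambda\le\beta$, then
$\delta=\alpha$ and (C3) for $ST$ is (C3) for $S$. Suppose that
$\lambda>\beta$, and let $\mu$ be the ordinal which $T$ assigns to
$\lambda$. Then $\mu[n]=\lambda[n]$ for $n<N(\lambda,\beta)$. If
$\mu\le\alpha$, it follows that $N(\lambda,\delta)=N(\lambda,\beta)$,
and $S$ fixes the unit vectors of the markers belonging to $\mu$. If
$\mu>\alpha$, it follows that
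$N(\lambda,\delta)=\min\{N(\lambda,\beta),N(\mu,\alpha)\}$. The
ordinal which $S$ assigns to $\mu$ then has the same
$N(\lambda,\delta)$-type as $\lambda$, and the two shifts $d$ add up.
In both cases (C3) holds.
\end{proof}

Let $T_\alpha$ be the $\alpha$-collapse in which always $d=1$ and
$\mu$ is the least ordinal of the same $N(\lambda,\alpha)$-type as
$\lambda$.

\begin{lemma}\label{countable}
Let $\delta<\omega_1$. As $e$ runs through the unit vectors of $Y$,
there are only countably many different families
$(T_\alpha e)_{\alpha\le\delta}$. In particular, $T_\delta$ has
separable range.
\end{lemma}

\begin{proof}
Only countably many unit vectors generate $Y_{\delta+1}$, and the
vectors $e(\beta;n)$ with $\beta>\delta$ give the zero family. Let
$e=e(\lambda,m,r,\sigma;n)$ with $\lambda>\delta+1$. Then
$N=N(\lambda,\delta)$ is finite. For $\alpha\le\delta$, the number $N$
and the $N$-type of $\lambda$ determine $N(\lambda,\alpha)\le N$ and
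the $N(\lambda,\alpha)$-type of $\lambda$. Together with $m,r,n$, they
therefore determine the family. Since $\lambda[i]\le\delta$ for $i<N$,
there are countably many possibilities for these data.
\end{proof}

\begin{theorem}\label{fails}
No separable complemented subspace of $Y$ contains $Y_0$. In
particular, $Y$ fails the SCP.
\end{theorem}

\begin{proof}
Suppose that $P$ is a projection with
$Y_0\subseteq PY\subseteq Y_\alpha$ for some $\alpha<\omega_1$. Then
$\bar P\bar x_0=\bar x_0$, so
$\bar P\bar x_{\alpha+1}=\bar x_{\alpha+1}$ by Theorem~\ref{spread}.
We have $T_\alpha P=P$ by (C1), and $\bar T_\alpha\bar x_{\alpha+1}=0$
by (C2). Hence
$$\bar x_{\alpha+1}=\bar P\bar x_{\alpha+1}
=\bar T_\alpha\bar P\bar x_{\alpha+1}
=\bar T_\alpha\bar x_{\alpha+1}=0,$$
contrary to Lemma~\ref{facts}(a).
\end{proof}

\begin{theorem}\label{main}
There is a Banach space $X$ of density $\aleph_1$ with the following
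properties.
\begin{enumerate}
\item[{\rm(a)}] There are norm-one projections $R_\delta$ on $X$,
$\delta<\omega_1$, with separable ranges, such that
$R_\delta R_\beta=R_{\min\{\delta,\beta\}}$ and
$X=\bigcup_{\delta<\omega_1}R_\delta X$. In particular, $X$ has the
$1$-SCP.
\item[{\rm(b)}] Some $1$-complemented subspace of $X$ fails the SCP.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{collapse}, the collapses together with the identity form
a bounded semigroup $\mathcal S$. Replace the norm of $Y$ by the
equivalent norm $\sup_{S\in\mathcal S}\norm{Sy}$. Then
$\norm{T_\alpha}\le1$ for all $\alpha$. Put $T_{\omega_1}=\id$.

Consider the space of bounded functions from $[0,\omega_1]$ to $Y$,
with the supremum norm. For $\delta\le\omega_1$, $y\in Y$ and such a
function $x$, define
$$(U_\delta y)(\alpha)=T_{\min\{\alpha,\delta\}}y,\qquad
(R_\delta x)(\alpha)=x(\min\{\alpha,\delta\}).$$
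Let $X$ be the closed linear span of all the functions $U_\delta y$.
Since $R_\delta U_\beta=U_{\min\{\delta,\beta\}}$, the operators
$R_\delta$ leave $X$ invariant. They are norm-one projections on $X$
and satisfy the identity in (a).

For $\delta<\omega_1$, the space $R_\delta X$ is the closed linear
span of the functions $U_\beta e$, where $\beta\le\delta$ and $e$ is
one of the vectors $e(\gamma;n)$. It is separable by
Lemma~\ref{countable}. If $y\in Y_\delta$, then $T_\alpha y=y$ for all
$\alpha\ge\delta$, so $U_{\omega_1}y=U_\delta y$. Thus
$\bigcup_{\delta<\omega_1}R_\delta X$ is dense in $X$. Every countable
subset of this union lies in a single $R_\delta X$, so the union is
closed. This proves (a) and shows that the density of $X$ is at most
$\aleph_1$.

The operator $U_{\omega_1}\colon Y\to X$ is an isometric embedding,
and $x\mapsto U_{\omega_1}(x(\omega_1))$ is a norm-one projection of
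$X$ onto its range. By Theorem~\ref{fails}, this range fails the SCP.
In particular it is nonseparable, so $X$ has density $\aleph_1$.
\end{proof}

\begin{remark}
The projections $R_\delta$ have the properties of a projectional
resolution of the identity, except for the continuity of their ranges
at limit ordinals. So if continuity is omitted from the hypothesis of
\cite[Theorem~6.3]{Ku1}, not even the SCP survives in the conclusion.
\end{remark}

If no control of the norms is required, the complement can be taken to
be very regular. The argument is an analogue of a device of Johnson
\cite{Jo} for finite rank operators.

\begin{corollary}\label{wcg}
There is a weakly compactly generated space $W$ such that $Y\oplus W$
has the SCP, although $Y$ does not.
\end{corollary}

\begin{proof}
Let $E_\alpha$ be the closure of $T_\alpha Y$, and let $W$ be the
$c_0$-sum of the spaces $E_\alpha$, $\alpha<\omega_1$. Being a
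$c_0$-sum of separable spaces, $W$ is weakly compactly generated. A
separable subspace of $Y\oplus W$ is contained in
$Y_\alpha\oplus(\bigoplus_{\beta<\alpha}E_\beta)_{c_0}$ for some
$\alpha$. Define $S\colon Y\oplus E_\alpha\to E_\alpha$ and
$U\colon E_\alpha\to Y\oplus E_\alpha$ by
$$S(y,u)=T_\alpha y+u,\qquad Uu=(u,u-T_\alpha u).$$
Then $SU=\id$, so $US$ is a projection with separable range. It fixes
$(y,0)$ for every $y\in Y_\alpha$. Extend it to $Y\oplus W$ by the
identity on $E_\beta$ for $\beta<\alpha$ and by zero on $E_\beta$ for
$\beta>\alpha$. The range of this extension is separable and contains
the given subspace.
\end{proof}

\end{document}
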